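\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
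\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Defining Relations of Equivariant Geometric Bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the relations of the Conner--Floyd ring
$\mathcal Z_*((\Z_2)^k)$ of actions with finitely many fixed points, for
every $k\ge3$. They are generated by the $2\times2$ minors of $2^k-1$
matrices, together with relations of dimension less than $2^{k/3+2}$. The
latter are identified with a homology group of a matroid Schubert variety.
We also count the indecomposables above this range and prove that the ring
is Cohen--Macaulay. For $k=3$ there are $36$ generators, and the minors
give all the relations.
\end{abstract}

\maketitle

\section{Introduction}

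Let $G_k=(\Z_2)^k$, let $V=\Hom(G_k,\Z_2)$ be its group of weights, and put
$V^\times=V\setminus\{0\}$. Conner and Floyd \cite{CF} introduced the ring
$\mathcal Z_*(G_k)$ of equivariant unoriented bordism classes of smooth
closed $G_k$-manifolds with finitely many fixed points. As in their work,
the actions need not be effective. By a theorem of Stong \cite{St}, the map
\[
 \phi_*\colon\mathcal Z_*(G_k)\longrightarrow
 R=\Z_2[x_\rho\mid\rho\in V^\times],
 \qquad [M]\longmapsto\sum_{p\in M^{G_k}}[T_pM],
\]
is injective, and we identify the ring with its image. Conner and Floyd
found that $\mathcal Z_*(G_1)=\Z_2$ and that $\mathcal Z_*(G_2)$ is a
polynomial ring on $[\mathbb RP^2]$. Describing the ring for $k\ge3$ has
been an open problem since then.

Much is known about individual dimensions. The image of $\phi_*$ is
characterized by the integrality criterion of tom Dieck and
Kosniowski--Stong \cite{tD,KS}, and by the equivalent evenness condition of
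Li, Chen, L\"u and Shen \cite{LCLS}. For effective actions, Chen, L\"u and
Tan \cite{CLT} described dimension $k$ by the homology of the universal
complex, and Chen, Li and L\"u \cite{CLL} gave a homological description of
dimension $k+1$. Guan and L\"u \cite{GL} settled dimension $5$ for $k=3$.

Less is known about products. Mukherjee and Sankaran \cite{MS} constructed
indecomposable and algebraically independent classes, and Basu, Mukherjee and
Sarkar \cite{BMS} found indecomposables up to dimension $2^k-5$. The
effective classes form an ideal of $\mathcal Z_*(G_k)$. Guan and L\"u
\cite{GLN} showed that this ideal, regarded as a ring in its own right, is
not finitely generated. Our results concern the whole ring.

There is a simple supply of relations. For $\rho\in V^\times$ put
\[
 \fp_\rho=\{f\in\mathcal Z_*(G_k)\mid x_\rho f\in\mathcal Z_*(G_k)\},
 \qquad \Gamma_\rho f=x_\rho f\quad(f\in\fp_\rho).
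\]
The ideal $\fp_\rho$ consists of the classes which bound after restriction
to $\ker\rho$ (Remark~\ref{rem:geometry}). If $f_1,\dots,f_r$ are
homogeneous generators of $\fp_\rho$, then the matrix
\begin{equation}\label{eq:matrix}
 \begin{pmatrix}f_1&\cdots&f_r\\
 \Gamma_\rho f_1&\cdots&\Gamma_\rho f_r\end{pmatrix}
\end{equation}
has rank at most one. Our main theorem says that this accounts for all
relations outside a short initial range.

Choose a minimal system of homogeneous generators of $\mathcal Z_*(G_k)$. Let
$\mathbb P$ be the polynomial ring on them, $\fn$ its augmentation ideal, and
$J\subset\mathbb P$ the ideal of relations. Lift the entries of the $2^k-1$
matrices \eqref{eq:matrix} to $\mathbb P$, and let $J_{\det}\subset J$ be
generated by their $2\times2$ minors. Define
\[
 \nu_k=k+3\quad(k\le3),\qquad \nu_k=2\nu_{k-3}\quad(k\ge4).
\]
Thus $\nu_3,\nu_4,\dots=6,8,10,12,16,\dots$, and $\nu_k<2^{k/3+2}$. Finally,
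let $Y\subset(\mathbb P^1)^{V^\times}$ be the closure of the locus
$x_\rho=1/\ell(\rho)$, where $\ell$ ranges over the additive functions on
$V$. This is the Schubert variety \cite{AB} of the binary projective
geometry, defined over $\Z_2$. Write $\LL_Y$ for its cotangent complex and
$\HH_i$ for hyperhomology.

\begin{theorem}\label{thm:relations}
Let $k\ge3$.
\begin{enumerate}
\item There is an isomorphism of graded vector spaces
\[
 J/(\fn J+J_{\det})\cong\HH_2(Y,\LL_Y).
\]
\item The ideal $J$ is generated by the $2\times2$ minors of the matrices
\eqref{eq:matrix} and by relations of dimension less than $\nu_k$.
\item The ring $\mathcal Z_*(G_k)$ and the ideals $\fp_\rho$ are generated in
dimensions at most $2^k-2$, and $J$ is generated in dimensions at most
$2^{k+1}-3$.
\end{enumerate}
\end{theorem}

The same method counts the generators. Let $\binom kj_2$ be the number of
$j$-dimensional subspaces of $V$, and put
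\[
 \omega_j(t)=jt^{-1}
 +\sum_{\substack{1\le i\le2^j-2\\ i+1\text{ not a power of }2}}t^i
 +(2^{k-j}-1)\sum_{i=1}^{2^j}t^i .
\]

\begin{theorem}\label{thm:generators}
For $k\ge3$ and $n\ge\nu_{k-1}$, the space of indecomposables of dimension
$n$ in $\mathcal Z_*(G_k)$ has rank equal to the coefficient of $t^n$ in the
Laurent polynomial
\[
 E_k(t)=\frac1{(1-t)^k}\sum_{j=0}^k(-t)^j\binom kj_{\!2}\,\omega_j(t)
 \prod_{l=0}^{k-j-1}\bigl(1+(2^l-1)t\bigr).
\]
\end{theorem}

For example, when $k=4$ the numbers of generators are
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|c|}\hline
 n&6&7&8&9&10&11&12&13&14\\ \hline
 \text{generators}&416&314&210&126&70&35&15&5&1\\ \hline
\end{array}
\]

\begin{theorem}\label{thm:CM}
For $k\ge3$, the ring $\mathcal Z_*(G_k)$ is a Cohen--Macaulay normal domain
of Krull dimension $2^k-1$, and it is not Gorenstein. In particular, it is a
free module of finite rank over a polynomial subring on $2^k-1$ bordism
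classes.
\end{theorem}

In the first open case no additional relations are needed.

\begin{corollary}\label{cor:three}
The ring $\mathcal Z_*(G_3)$ has $7,13,11,4,1$ minimal generators in
dimensions $2,3,4,5,6$, and no others. It is the quotient of the polynomial
ring on these $36$ generators by the $2\times2$ minors of the seven matrices
\eqref{eq:matrix}.
\end{corollary}

For $k\ge4$ some additional relations are needed (Example~\ref{ex:four}). We
identify and bound them, but we do not list them, and we do not claim that
the bound $\nu_k$ is sharp.

The proof has two steps. We first realize $\mathcal Z_*(G_k)$ as the ring of
functions on a smooth variety $X$ which contains $Y$, and construct a tilting
bundle on $X$. We then use this bundle to show that the generators of the
ring, and its relations modulo minors, are the first two homology groups of
the cotangent complex of $Y$ in $X$. These groups can be estimated cell by
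cell on $Y$.

Several ingredients have precedents. The operation $\Gamma_\rho$ goes back to
Conner--Floyd, and relations of the same shape occur in the work of Alexander
\cite{Al} and Sinha \cite{Si} on involutions. The line bundles on $X$ play
the role of the representation grading in Hausmann and Schwede's description
of the full bordism ring \cite{HS}. The coordinate ring of the affine part of
$Y$ appears in equivariant homology in \cite{HK}. We use divided differences
as in Bressler and Evens \cite{BE}, and tilting bundles in the spirit of Van
den Bergh \cite{VdB}.

Section~\ref{sec:data} restates the integrality criterion in terms of
valuations. Section~\ref{sec:model} constructs $X$ and $Y$, and
Section~\ref{sec:tilting} constructs the tilting bundle.
Section~\ref{sec:homology} interprets relations as homology classes.
Section~\ref{sec:proofs} completes the proofs. The appendix contains an
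estimate for Andr\'e--Quillen homology.

\section{Fixed point data and the integrality criterion}\label{sec:data}

\begin{notation}
We work over $\kk=\Z_2$, and grade by dimension, so that $\deg x_\rho=1$. Put
$N=2^k-1$ and $Z=\mathcal Z_*(G_k)$, and let $\fm$ be the augmentation ideal
of $Z$. Let $S=\Sym V=H^*(BG_k;\kk)$. For a subspace $H\subset V$, we write
$R(H)$, $S(H)$ for the rings built from $H$ in place of $V$. For a line
$L=\{\alpha,\beta,\alpha+\beta\}\subset V^\times$, put
\[
 q_L=q(\alpha,\beta)
 =x_\alpha x_\beta+x_\alpha x_{\alpha+\beta}+x_\beta x_{\alpha+\beta}.
\]
This is the class of a linear action on $\mathbb RP^2$.
\end{notation}

\begin{theorem}[{tom Dieck \cite{tD}; Kosniowski--Stong \cite{KS}}]
\label{thm:tD}
A sum $\sum x_{\rho_1}\cdots x_{\rho_n}$ of monomials of degree $n$ lies in
$Z$ if and only if
$\sum p(\rho_1,\dots,\rho_n)/(\rho_1\cdots\rho_n)\in S$ for every symmetric
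polynomial $p$.
\end{theorem}

Following tom Dieck, fix an integer $M\ge N$ and put
\[
 c(t)=c_0+c_1t+\dots+c_Mt^M,\qquad B=S[c_0,\dots,c_M],\qquad x(t)=c(t)/t.
\]
We keep the same $M$ when $V$ is replaced by a subspace. For any sequence of
\emph{nodes} $a_0,a_1,\dots$ in $V$ there is a Newton expansion
\[
 c(t)=\sum_i\zeta_i\,(t+a_0)\cdots(t+a_{i-1}),
\]
and the $\zeta_i$ are again polynomial generators of $B$ over $S$. Taking the
elements of $V^\times$ as the first nodes shows that the $x(\rho)$ are
algebraically independent. We embed $R$ in $\Frac B$ by
$x_\rho\mapsto x(\rho)$.

Let $v_\rho$ be the $\rho$-adic valuation of $\Frac B$. Then
$v_\rho(x_\rho)=-1$, and $v_\rho(x_\beta)=0$ for $\beta\ne\rho$.

The coefficients of $c(\rho_1)\cdots c(\rho_n)$ are the monomial symmetric
polynomials with exponents at most $M$. Increasing $M$ imposes no new
condition, because $c(t)$ may be reduced modulo
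$\prod_{\rho\ne0}(t+\rho)$. Theorem~\ref{thm:tD} therefore says that
\begin{equation}\label{eq:valuations}
 Z=\{f\in R\mid v_\rho(f)\ge0\text{ for all }\rho\in V^\times\},
 \qquad \fp_\rho=\{f\in Z\mid v_\rho(f)\ge1\}.
\end{equation}

\begin{lemma}[Coordinates along a weight]\label{lem:coordinates}
Let $H\subset V$ be a hyperplane and let $\rho\notin H$. Order $H^\times$,
and put
\[
 \epsilon=x_\rho^{-1},\qquad u_b=x_\rho(x_b+x_{\rho+b})\quad(b\in H^\times).
\]
Expand $c(t)$ with the nodes $H^\times$, then $0$, then $H^\times$ again in
the chosen order. Let $\zeta_b$ be the coefficient of
$\prod_{h\in H}(t+h)\prod_{0\ne a<b}(t+a)$. Modulo $\rho$, the elements $c_0$
and $x_h$ $(h\in H^\times)$ involve only coefficients preceding all the
$\zeta_b$, and
\begin{equation}\label{eq:hermite}
 u_b\equiv c_0\,\zeta_b\prod_{h\in H^\times\setminus\{b\}}h
 \prod_{0\ne a<b}(a+b)+(\text{terms in earlier coefficients}).
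\end{equation}
In particular, $v_\rho$ restricts to the $\epsilon$-adic valuation of
$\Frac R=\kk(\epsilon,x_b,u_b)$.
\end{lemma}

\begin{proof}
Modulo $\rho$ we have $u_b\equiv c_0x'(b)=c_0c'(b)/b+c_0c(b)/b^2$. The Newton
polynomials after the one belonging to $\zeta_b$ are divisible by $(t+b)^2$.
Differentiating the expansion at $t=b$ gives \eqref{eq:hermite}. Hence the
residues of the $x_b$ and $u_b$ are algebraically independent, while
$v_\rho(\epsilon)=1$.
\end{proof}

\begin{remark}\label{rem:span}
By the lemma, $v_\rho(f)\ge0$ means that for each $d$ the coefficient of
$x_\rho^d$ in $f$ lies in the $d$-th power of the ideal
$(x_b+x_{\rho+b}\mid b\in H^\times)$. This condition does not mix monomials
whose weights have different spans. So $Z$ is the direct sum, over the
subspaces $W\subseteq V$, of the groups of effective classes for the quotient
of $G_k$ with weight group $W$. This also reduces Theorem~\ref{thm:tD} to its
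version for faithful representations \cite[Theorem~1.1]{LCLS}.
\end{remark}

\begin{remark}\label{rem:geometry}
Suppose that a representative $M$ of $f$ bounds a $\ker\rho$-manifold $M'$.
Gluing $G_k\times_{\ker\rho}M'$ to the product of $M$ with the unit disc of
$\rho$ gives a closed manifold representing $\Gamma_\rho f$. Conversely, if
$v_\rho(f)\ge1$, then all $\ker\rho$-equivariant Stiefel--Whitney numbers of
$M$ vanish, so $M$ bounds as a $\ker\rho$-manifold by \cite{tD}.
\end{remark}

\section{A smooth model and its Schubert variety}\label{sec:model}

\subsection{The scheme $X$}

Let $T=(\mathbb P^1)^{V^\times}$, with coordinates $x_\rho$. For
$A\subseteq V^\times$, let $T_A$ be the affine chart on which $x_\rho\ne0$
for $\rho\in A$ and $x_\rho\ne\infty$ for $\rho\notin A$.

\begin{definition}
Put $R_A=R[x_\rho^{-1}\mid\rho\in A]$ and
\[
 O_A=\{f\in R_A\mid v_\rho(f)\ge0\text{ for all }\rho\in A\}.
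\]
For $\rho\notin A$ we have $O_A[x_\rho^{-1}]=O_{A\cup\{\rho\}}[x_\rho]$. The
schemes $\Spec O_A$ therefore glue to a normal integral scheme $X=X_V$ with
an affine morphism to $T$.
\end{definition}

By \eqref{eq:valuations}, $H^0(X,\cO)=Z$. The grading gives an action of the
multiplicative group on $X$. Since $B$ is factorial,
\begin{equation}\label{eq:OA}
 O_A\subset B\bigl[c(\rho)^{-1}\ (\rho\in A),\
 \beta^{-1}\ (\beta\in V^\times\setminus A)\bigr].
\end{equation}

Let $\Delta_\rho\subset X$ be the Cartier divisor $x_\rho=\infty$. For
$\rho\in A$, the ring $O_A/(x_\rho^{-1})$ embeds in the residue field of
$v_\rho$. Hence $\Delta_\rho$ is integral, and $x_\beta=x_{\beta+\rho}$ on
$\Delta_\rho$ for $\beta\ne\rho$. The complement of all the $\Delta_\rho$ is
$\Spec R$.

For $\lambda=\sum\lambda_\rho[\rho]$ write
$\cO(\lambda)=\cO(\sum\lambda_\rho\Delta_\rho)$. We abbreviate
$\cO(\pm[\rho])$ to $\cO(\pm\rho)$. If $\lambda\ge0$, the monomials $x^\mu$
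with $0\le\mu\le\lambda$ generate $\cO(\lambda)$. A sheaf is \emph{positive}
if it is the union of a chain $0=\cF_0\subset\cF_1\subset\cdots$ whose
successive quotients have the form $\cO(\lambda)$ with $\lambda\ge0$. Tensor,
symmetric, exterior and divided powers of positive sheaves are positive.

For a hyperplane $H\subset V$, the inclusion $R(H)\subset R$ defines a
morphism $\pi=\pi_H\colon X\to X_H$. It pulls $\Delta_h$ back to $\Delta_h$
for $h\in H^\times$.

\subsection{Divided differences}

Let $D\subseteq H$ be an ordered subset and let $d\in\{1,2\}$. Order the
$d$-element subsets $I\subseteq D$ by comparing their largest elements first,
and put
\[
 \lambda(I)=\sum_{b\in I}\ \sum_{a\in D\setminus I,\ a<b}[a+b].
\]

\begin{definition}
The sheaf $\cG_d(D)$ on $X_H$ has as sections, over the chart
$A\subseteq H^\times$, the formal sums $\sum_If_I[I]$ with $f_I\in R(H)_A$
such that
\[
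 v_h\Bigl(\sum_If_I\,p(I)\Bigr)\ge0
\]
for all $h\in A$ and all symmetric polynomials $p$ in $d$ variables. The
condition is the same whether $p$ has coefficients in $\kk$ or in $B$.
\end{definition}

\begin{lemma}\label{lem:G}
Filter $\cG_d(D)$ by the largest subset in the support. The coefficient $f_I$
identifies the quotient belonging to $I$ with $\cO(\lambda(I))$. Thus
$\cG_d(D)$ is a positive vector bundle.
\end{lemma}

\begin{proof}
Put $n_b(t)=\prod_{a\in D,\,a<b}(t+a)$. Let $p_I$ be the determinant
$\det(n_b(t_i))_{b\in I,\,i\le d}$ divided by the Vandermonde determinant of
the $t_i$. Then $p_I(I')=0$ for $I'<I$, and $p_I(I)$ is the product of the
linear forms $a+b$ occurring in $\lambda(I)$. Testing against $p_I$ shows
that a leading coefficient $f_I$ is a section of $\cO(\lambda(I))$.

Conversely, write $D=\{a_1<\dots<a_m\}$. Temporarily regard the $a_i$ as
independent variables, and put $x_{ij}=x(a_i+a_j)$. Call a sum $\sum f_I[I]$
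with $f_I\in\kk[x_{ij}]$ integral if every $\sum f_Ip(I)$ is a polynomial in
the $a_i$ and $c_j$. The transposition $s_i$ of $a_i$ and $a_{i+1}$ preserves
integrality. So does $\partial_i=x_{i,i+1}(1+s_i)$.

One passes from $\{a_1,\dots,a_d\}$ to $I$ by moves replacing some $a_i$ by
$a_{i+1}$, with one move for each pair $(a,b)$ occurring in $\lambda(I)$.
Start with $[\{a_1,\dots,a_d\}]$ and apply either $s_i$ or $\partial_i$ at
each move. By induction on the number of moves, the result is supported on
subsets which are termwise at most $I$, and its coefficient at $[I]$ is the
product of the $x(a+b)$ over the moves at which $\partial_i$ was used.
Specializing the $a_i$ gives global sections with leading coefficient
$x^\mu$, for every $0\le\mu\le\lambda(I)$.
\end{proof}

\subsection{Projection to a hyperplane}\label{subsec:projection}

Fix $\rho\notin H$, and order $H$ so that $0$ is its \emph{largest} element.
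Put
\[
 z_b=x_{\rho+b}\quad(b\in H),\qquad
 \Lambda_D=\sum_{b\in D}[\rho+b],\qquad \Lambda=\Lambda_H .
\]
There are maps of sheaves
\begin{equation}\label{eq:maps}
\begin{aligned}
 \cG_1(D)&\longrightarrow\pi_*\cO(\Lambda_D),&[b]&\longmapsto z_b,\\
 \cG_2(H)&\longrightarrow\pi_*\cO,&[a,b]&\longmapsto q(\rho+a,\rho+b).
\end{aligned}
\end{equation}
Indeed, with $g(t)=\prod_{a\in D}(t+a)$, the element $g(\rho)z_b$ is the
value at $t=b$ of the polynomial $c(\rho+t)(g(\rho)+g(t))/(\rho+t)$. Also,
$q(\rho+a,\rho+b)$ is the value at $(\rho,a,b)$ of
\[
 x(r+s)x(r+t)+x(r+s)x(s+t)+x(r+t)x(s+t).
\]
This is a symmetric polynomial in $r,s,t$, because its numerator vanishes
when two of the variables agree. The required inequalities for all
valuations now follow from the definition of $\cG_d$.

For $b\in H^\times$ and $D=H$, put
\[
 \lambda_b=\lambda(\{b,0\})
 =\sum_{h\in H^\times\setminus\{b\}}[h]+\sum_{a<b}[a+b].
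\]

\begin{proposition}\label{prop:projection}
\begin{enumerate}
\item The restriction of $\pi$ to the complement of $\Lambda$ is affine, and
the direct image of the structure sheaf is $\Sym\cG_1(H)$.
\item The map $\Delta_\rho\to X_H$ is a bundle of affine spaces. Over the
chart $A$ it has homogeneous fibre coordinates indexed by $b\in H^\times$, of
degrees $2+\sum_{h\in A}(\lambda_b)_h$.
\item The map $\Sym\cG_2(H)\to\pi_*\cO_{\Delta_\rho}$ is surjective, and its
kernel is positive.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Over the chart $A$, the complement of $\Lambda$ is the spectrum of the
ring of polynomials $f=\sum f_mz^m$ over $R(H)_A$ with $v_h(f)\ge0$ for
$h\in A$. Use the nodes $H^\times$, followed by the $\rho+b$ in order. Then
$z_b$ is linear in one new Newton coefficient. Its coefficient is
$\prod_{a<b}(a+b)$ times a factor which is a unit for all $v_h$.

By Gauss's lemma, the lexicographically leading coefficient $f_m$ is
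therefore a section of $\cO(\sum m_b\lambda(\{b\}))$. By Lemma~\ref{lem:G},
every such section is the leading coefficient of an element of
$\Sym\cG_1(H)$. Subtract this element and continue.

(2) and (3). On $\Delta_\rho$ we have $z_0=\infty$, and $z_b=x_b$ for
$b\ne0$. So $\Delta_\rho\to X_H$ is affine, and its coordinate ring over the
chart $A$ is $O_{A'}/(\epsilon)$, where $A'=\{\rho\}\cup A\cup(A+\rho)$.

The ring $R_{A'}$ is the localization of $R(H)_A[\epsilon,u_b]$ at $\epsilon$
and at the elements $z_b=x_b+\epsilon u_b$ with $b\in A$. By
Lemma~\ref{lem:coordinates}, the residue of $f\in O_{A'}$ is a polynomial
$\bar f=\sum f_mu^m$ over $R(H)_A$. For $h\in A$, none of the denominators in
\eqref{eq:OA} for $A'$ lies in the ideal $(\rho,h)$. Hence $v_h(\bar f)\ge0$.
By \eqref{eq:hermite} and Gauss's lemma, the lexicographically leading
coefficient $f_m$ is a section of $\cO(\sum m_b\lambda_b)$.

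The residue of $q(\rho+a,\rho+b)$ is $q(a,b)$ if $a,b\ne0$, and it is
$u_b+x_b^2$ if $a=0$. Thus the subbundle $\cG'=\cG_2(H^\times)$ of $\cG_2(H)$
maps to $\cO_{X_H}$, by a map $\ell$ say. The remaining quotients of
$\cG_2(H)$ are the $\cO(\lambda_b)$. Lift their monomial generators over $A$
as in Lemma~\ref{lem:G}. The lifts have residues with leading terms
$x^{\mu_b}u_b$, where $\mu_b$ is the part of $\lambda_b$ supported on $A$.

Comparing leading terms shows that the monomials in these residues form a
basis of $\pi_*\cO_{\Delta_\rho}$. This proves (2) and the surjectivity in
(3). The kernel is generated by the elements $g+\ell(g)$ with $g\in\cG'$.
Its associated graded sheaf for the degree filtration is
$\cG'\cdot\Sym\cG_2(H)$, which is positive.
\end{proof}

\begin{proposition}\label{prop:smooth}
The scheme $X$ is a smooth variety of dimension $N$. For a subspace
$W\subseteq V$, the intersection
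$\Delta_W=\bigcap_{\rho\in W^\times}\Delta_\rho$ is smooth, and it is the
transverse intersection of the $\Delta_\rho$ for $\rho$ in any basis of $W$.
\end{proposition}

\begin{proof}
By induction on $k$ and Proposition~\ref{prop:projection}(2), each
$\Delta_\rho$ is a smooth variety of dimension $N-1$. On it, both $\Delta_h$
and $\Delta_{h+\rho}$ cut out the preimage of $\Delta_h\subset X_H$. So the
second assertion follows inductively from the first.

For the first assertion, add the divisors to $\Spec R$ one at a time. It
suffices to treat a normal domain $O$ with an element $\epsilon$ such that
$O[\epsilon^{-1}]$ and $O/(\epsilon)$ are smooth finitely generated algebras
of dimensions $N$ and $N-1$. Choose a finitely generated normal subalgebra
$O'\ni\epsilon$ such that $O'[\epsilon^{-1}]=O[\epsilon^{-1}]$ and
$O'\to O/(\epsilon)$ is onto.

Let $p$ be a closed point of $\Spec O/(\epsilon)$. The completion
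$\widehat O_p$ is regular of dimension $N$, and
$\widehat O'_p\to\widehat O_p$ is onto. The source is a domain of dimension
$N$, since $O'$ is normal and of finite type. So this map is an isomorphism.
Faithful flatness of completion now gives $O_p=O'_p$, and this ring is
regular. It follows that $\Spec O/(\epsilon)$ is open and closed in
$\Spec O'/(\epsilon)$, and that $\Spec O$ is the open subscheme of $\Spec O'$
obtained by deleting the other components.
\end{proof}

We write $\cO_W$ for the structure sheaf of $\Delta_W$, with $\Delta_0=X$.
If $\rho\in W$, the section $x_\rho$ gives $\cO_W(\rho)\cong\cO_W$.

\subsection{The Schubert variety}\label{subsec:Y}

The \emph{Orlik--Terao algebra} is $OT(V)=\kk[1/\rho\mid\rho\in V^\times]$, a
subring of $\Frac S$. The variety $Y=Y_V$ of the introduction is the closure
of $\Spec OT(V)$ in $T$.

By \cite{PS}, $OT(V)$ has a Gr\"obner degeneration to the Stanley--Reisner
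ring of the broken circuit complex. Order $V^\times$ compatibly with a
complete flag $V_0\subset\dots\subset V_k$. The minimal broken circuits are
then the pairs of elements in a common layer $V_{l+1}\setminus V_l$. So the
degeneration is a tensor product of rings of coordinate axes. Consequently
$OT(V)$ is Koszul and Cohen--Macaulay of dimension $k$, with Hilbert series
\begin{equation}\label{eq:OT}
 h_k(t)=(1-t)^{-k}\prod_{l=0}^{k-1}\bigl(1+(2^l-1)t\bigr).
\end{equation}
For $k\ge1$ its local cohomology at the origin therefore lies in degrees at
most $-1$.

At a point of $Y$, the set of $\rho$ with $x_\rho\ne0$ has the form
$W^\times$ for a subspace $W$. This divides $Y$ into cells
$C_W=\Spec S(W)$. The cell $C_W$ is closed in the chart
$Y\cap T_{W^\times}$, and this chart meets only the cells $C_{W'}$ with
$W'\supseteq W$. If $W^c$ is a complement of $W$, the chart has coordinate
ring
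\begin{equation}\label{eq:chart}
 S(W)[\beta^{-1}\mid\beta\notin W]
 =\bigl(S(W)\otimes OT(W^c)\bigr)
 \bigl[(1+w/\beta)^{-1}\mid w\in W,\ 0\ne\beta\in W^c\bigr].
\end{equation}
Here $W$ has degree $-1$. In particular, the divisor $x_\rho=\infty$ of $Y$
is reduced and isomorphic to $Y_{V/\langle\rho\rangle}$.

By \eqref{eq:OA}, the substitution $c(t)=1$ is defined on $O_{W^\times}$. It
takes values in \eqref{eq:chart}. Indeed, a value lies in the localization of
this ring at $W^\times$ and has no pole along any $\rho\in W^\times$, while
the quotient of the ring by $\rho$ embeds in $\Frac(S/(\rho))$. We obtain a
closed embedding $Y\subset X$ over $T$. Let $\cI$ be its ideal sheaf.

The sheaves $\cO_Y$ and $\cO_W$ are Tor-independent, and
$Y^W:=Y\cap\Delta_W$ is isomorphic to $Y_{V/W}$.

\begin{lemma}\label{lem:Y}
For $\lambda\ge0$, the sheaf $\cO_Y(\lambda)$ has no higher cohomology, and
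its sections are spanned by the $x^\mu$ with $0\le\mu\le\lambda$. For a
hyperplane $H$ and $\rho\notin H$, we have $R\pi_*\cO_Y=\cO_{Y_H}$ and
$R\pi_*\cO_Y(-\rho)=0$.
\end{lemma}

\begin{proof}
By induction on $k$, the restriction of $\cO_Y(\lambda)$ to $Y\cap\Delta_\rho$
has no higher cohomology, and its sections are spanned by restrictions of
monomials. Hence $H^i(\cO_Y(\lambda-[\rho]))\to H^i(\cO_Y(\lambda))$ is
injective for $i>0$. The direct limit of these groups is the cohomology of
$\Spec OT(V)$, which is zero. The spanning assertion follows by induction on
$\lambda$, starting from $H^0(\cO_Y)=\kk$.

It follows that $\cO_{Y_H}\to R\pi_*\cO_Y$ induces an isomorphism on
cohomology after twisting by any $\lambda\ge0$ supported on $H$. So it is an
isomorphism. The last assertion follows because $Y\cap\Delta_\rho\to Y_H$ is
an isomorphism.
\end{proof}

\section{A tilting bundle}\label{sec:tilting}

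From now on tensor products of sheaves are derived, and we write $H_i=H^{-i}$.

\begin{definition}
Let $\cA=\cA_V$ be the smallest full subcategory of the derived category
$D(X)$ of quasi-coherent sheaves which contains $\cO(\lambda)$ for all
$\lambda\ge0$ and is closed under direct sums, extensions and the shift
$[1]$.
\end{definition}

This category contains all positive sheaves and is closed under cones and
tensor products. It is also generated, in the same sense, by the sheaves
$\cO_W$. Indeed, each $\cO(\lambda)$ with $\lambda\ge0$ has a finite
filtration with quotients of the form $\cO_W$. Conversely, let $\mu$ be the
sum of the $[\rho]$ over a basis of $W$. Then $\cO_W\cong\cO_W(\mu)$ has a
Koszul resolution by sums of sheaves $\cO(\mu')$ with $0\le\mu'\le\mu$.

A vector bundle $\cU$ is \emph{tilting} if it generates the derived category
and $\Ext^{>0}(\cU,\cU)=0$. In that case $R\Hom(\cU,-)$ is an equivalence
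with the derived category of $\operatorname{End}\cU$ \cite{Ke}. Hence the
subcategory generated by $\cU$ under sums, extensions and $[1]$ consists
exactly of the $\cF$ with $\Ext^{>0}(\cU,\cF)=0$.

\begin{theorem}\label{thm:tilting}
There is a positive tilting bundle $\cU=\cU_V$ on $X$ such that
\[
 \cA=\{\cF\mid\Ext^{>0}(\cU,\cF)=0\}.
\]
Moreover, $\cI\in\cA$.
\end{theorem}

The theorem is trivial for $k=0$. We prove it by induction, and assume that
it holds for all hyperplanes of $V$.

\begin{lemma}\label{lem:push}
Let $H$ be a hyperplane and let $\rho\notin H$. Then
$R\pi_*\cO(-\rho)$ and $R\pi_*\cI(-\rho)$ are isomorphic and lie in $\cA_H$.
Moreover, $R\pi_*\cA\subset\cA_H$ and $R\pi_*\cI\in\cA_H$.
\end{lemma}

\begin{proof}
Use the notation of Subsection~\ref{subsec:projection}. If $0\in D$, the
composite $\cG_1(D)\to\pi_*(\cO(\Lambda_D)|_{\Delta_\rho})$ sends
$\sum f_b[b]$ to $f_0z_0$. The line bundle $\cO(\Lambda_D)|_{\Delta_\rho}$ is
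$z_0$ times the pullback of $\cO(\sum_{0\ne b\in D}[b])$. By
Lemma~\ref{lem:G}, the map $\sum f_b[b]\mapsto f_0$ is onto this last bundle,
with positive kernel $\cG_1(D\setminus\{0\})$.

Let $\lambda=n\Lambda+\Lambda_D$, with $n\ge0$ and $0\in D$. Multiplying the
maps \eqref{eq:maps} gives
\[
 \Sym\cG_2(H)\otimes\cG_1(H)^{\otimes n}\otimes\cG_1(D)
 \longrightarrow R\pi_*\cO(\lambda)
 \longrightarrow\pi_*\bigl(\cO(\lambda)|_{\Delta_\rho}\bigr).
\]
By the previous paragraph and Proposition~\ref{prop:projection}(3), the
composite is surjective, and its source and kernel lie in $\cA_H$. The same
holds for $\lambda=0$, with source $\Sym\cG_2(H)$.

Thus the last term lies in $\cA_H$, and the second arrow is surjective on
$\Hom(\cU_H,-)$. Consequently
\[
 \Ext^i\bigl(\cU_H,R\pi_*\cO(\lambda-[\rho])\bigr)\longrightarrow
 \Ext^i\bigl(\cU_H,R\pi_*\cO(\lambda)\bigr)
\]
is injective for $i>0$.

Any element of $V\setminus H$ can play the role of $\rho$ in this argument.
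We may therefore pass from $-[\rho]$ through $0,\Lambda,2\Lambda,\dots$ by
such steps. By Proposition~\ref{prop:projection}(1), the direct limit of the
groups is $\Ext^i(\cU_H,\Sym\cG_1(H))=0$. Hence $R\pi_*\cO(-\rho)$ and
$R\pi_*\cO$ lie in $\cA_H$.

By the projection formula, $R\pi_*\cO_W$ is $R\pi_*\cO\otimes\cO_W$ if
$W\subseteq H$. If $W$ contains some $\rho\notin H$, it is
$\pi_*\cO_{\Delta_\rho}\otimes\cO_{W\cap H}$. So $R\pi_*\cA\subset\cA_H$.

Finally, Lemma~\ref{lem:Y} gives $R\pi_*\cI(-\rho)\cong R\pi_*\cO(-\rho)$. It
also shows that the maps $\cI_H\to R\pi_*\cI$ and $\cO\to R\pi_*\cO$ have the
same cone, where $\cI_H$ is the ideal of $Y_H$. This cone and $\cI_H$ both
lie in $\cA_H$, and hence so does $R\pi_*\cI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tilting}]
Fix $\rho\in V^\times$, and let $H$ range over the hyperplanes not containing
$\rho$. Put $\cV_H=(\pi_H^*\cU_H)|_{\Delta_\rho}$. The map
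$\Delta_\rho\to X_H$ is affine and $\pi_*\cO_{\Delta_\rho}\in\cA_H$, so
$\cV_H$ is tilting on $\Delta_\rho$.

Under sums, extensions and $[1]$, the bundle $\cV_H$ generates the same
subcategory as the bundles $\cO(\lambda)|_{\Delta_\rho}$ with $\lambda\ge0$.
This subcategory does not depend on $H$. Fix one hyperplane $H_0$. It follows
that $\cV_{H_0}$ corresponds to a finitely generated projective
$\operatorname{End}\cV_H$-module, so it is a direct summand of some
$\cV_H^{\oplus n_H}$. We take $n_{H_0}=1$.

Restriction to $\Delta_\rho$, followed by the resulting split surjections,
defines $\cU'$ by an exact sequence
\begin{equation}\label{eq:U}
 0\longrightarrow\cU'^\vee\longrightarrow
 \bigoplus_H(\pi_H^*\cU_H^\vee)^{\oplus n_H}
 \longrightarrow\cV_{H_0}^\vee\longrightarrow0 .
\end{equation}
The sheaf $\cU'^\vee$ is an extension of the summands with $H\ne H_0$ by
$\pi_{H_0}^*\cU_{H_0}^\vee(-\rho)$. So its dual $\cU'$ is a positive vector
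bundle. Put $\cU=\cU'\oplus\bigoplus_H\pi_H^*\cU_H$.

We claim that $\Ext^{>0}(\cU,\cF)=0$ whenever
\begin{equation}\label{eq:test}
 R\pi_{H*}\cF\in\cA_H\ \text{ for all }H,\qquad
 R\pi_{H*}\cF(-\rho)\in\cA_H\ \text{ for some }H.
\end{equation}
The first condition gives the vanishing for the summands $\pi_H^*\cU_H$. For
a hyperplane $H$ as in the second condition, we have
$H^{>0}(\cV_H^\vee\otimes\cF)=0$, and
$H^0(\pi_H^*\cU_H^\vee\otimes\cF)\to H^0(\cV_H^\vee\otimes\cF)$ is onto. The
claim now follows from the long exact sequence of \eqref{eq:U}.

By Lemma~\ref{lem:push}, $\cI$ satisfies \eqref{eq:test}. So does every
$\cO_W$: if $\rho\notin W$, choose $H\supseteq W$, and if $\rho\in W$, use
$\cO_W(-\rho)\cong\cO_W$. Hence $\Ext^{>0}(\cU,\cA)=0$.

The thick subcategory generated by $\cU$ contains the pullbacks of all
perfect complexes on the $X_H$. By the dual of \eqref{eq:U}, it also contains
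$\cV_{H_0}$. It therefore contains all the $\cO_W$, and so all the
$\cO(\lambda)$ with $\lambda\ge0$. These generate $D(X)$, because $X\to T$ is
affine. Thus $\cU$ is tilting. Since $\cU\in\cA$ and
$\Ext^{>0}(\cU,\cA)=0$, the description of $\cA$ follows, and with it
$\cI\in\cA$.
\end{proof}

\begin{corollary}\label{cor:vanishing}
If $\cF\in\cA$ and $\rho\in V^\times$, then
$H^{>0}(\cF)=H^{>0}(\cF(-\rho))=0$. Moreover, $H^0(\cO_W)=Z/\fp_W$, where
$\fp_W=\sum_{\rho\in W^\times}\fp_\rho$.
\end{corollary}

\begin{proof}
The first vanishing follows from $R\pi_*\cA\subset\cA_H$ by induction on $k$.
It suffices to check the second for $\cF=\cO_W$, where it follows from
\eqref{eq:test}. Restricting to one divisor at a time, we deduce that
$H^0(\cF)\to H^0(\cF\otimes\cO_W)$ is onto for all $\cF\in\cA$. In
particular, $Z\to H^0(\cO_W)$ is onto.

Write $W=W'\oplus\langle\rho\rangle$, and choose a hyperplane $H\supseteq W'$
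not containing $\rho$. Apply the surjectivity just proved to
$R\pi_*\cO(-\rho)$ on $X_H$. It shows that $\fp_\rho=H^0(\cO(-\rho))$ maps
onto $H^0(\cO_{W'}(-\rho))$, which is the kernel of
$H^0(\cO_{W'})\to H^0(\cO_W)$. Induction on $\dim W$ finishes the proof.
\end{proof}

\section{Relations as homology classes}\label{sec:homology}

\subsection{The minors}

For a $Z$-module $P$, identify $\Tor_1^Z(P,\kk)$ with the kernel of
$\fm\otimes_ZP\to P$.

\begin{proposition}\label{prop:minors}
Let $\cF\in\cA$ be a sheaf and put $P=H^0(\cF)$. Then
$P/\fm P\cong\HH_0(\cF\otimes\cO_Y)$. The natural map
$\Tor_1^Z(P,\kk)\to\HH_1(\cF\otimes\cO_Y)$ is onto, and its kernel is spanned
by the classes
\begin{equation}\label{eq:minor}
 f\otimes\eta(x_\rho)+\Gamma_\rho f\otimes\eta(1),
 \qquad\rho\in V^\times,\ f\in\fp_\rho,\ \eta\in\Hom(\cO(\rho),\cF).
\end{equation}
\end{proposition}

\begin{proof}
For any complex $\cF$, let $\Theta(\cF)$ be the fibre of
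\[
 R\Gamma(\cF)\otimes^L_Z\kk\longrightarrow R\Gamma(\cF\otimes\cO_Y).
\]
This is an exact functor which preserves direct sums. For $\cF=\cO_W$, the
source is $(Z/\fp_W)\otimes^L_Z\kk$ by Corollary~\ref{cor:vanishing}, and the
target is $\kk$ by Lemma~\ref{lem:Y}. Hence $H_i\Theta(\cO_W)=0$ for $i\le0$,
and $H_1\Theta(\cO_W)=\fp_W/\fm\fp_W$.

It follows that $H_i\Theta$ vanishes on $\cA$ for $i\le0$. This gives the
isomorphism and the surjectivity. The kernel is the image of
$H_1\Theta(\cF)$.

Since $\Theta(\cO)=0$, we have
$\Theta(\cO(\rho))\cong\Theta(\cO_{\Delta_\rho})$. So
$H_1\Theta(\cO(\rho))=\fp_\rho/\fm\fp_\rho$. The element $f$ of this group
corresponds to the class $f\otimes x_\rho+\Gamma_\rho f\otimes1$ in
$\Tor_1^Z(H^0(\cO(\rho)),\kk)$.

It remains to show, for $\cF\in\cA$, that $H_1\Theta(\cF)$ is spanned by the
images of these groups under maps $\cO(\rho)\to\cF$. This holds for $\cO_W$,
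because $\fp_W=\sum\fp_\rho$. It is clearly preserved by sums and by $[1]$.
It is preserved by extensions, because $\Ext^1(\cO(\rho),\cA)=0$ by
Corollary~\ref{cor:vanishing}.
\end{proof}

\subsection{The cotangent complex}

Let $\LL=\LL_{Y/X}$. We use three standard facts about derived symmetric
powers; see \cite{Qu}, \cite[Chapter~III]{Il} and \cite[\S25.2]{Lu}.
\begin{enumerate}
\item[(A)] The derived symmetric powers of a filtered complex are filtered by
tensor products of derived symmetric powers of its quotients.
\item[(B)] For a line bundle $\mathcal L$ we have
$\LSym^j(\mathcal L[n])=\mathcal L^{\otimes j}\otimes\LSym^j(\kk[n])$. For a
locally free sheaf $\cV$ we have $\LSym^j(\cV[1])=(\bigwedge^j\cV)[j]$. If
$n\ge2$ and $j\ge1$, then $\LSym^j(\kk[n])$ has homology only in degrees at
least $n+2j-2$.
\item[(C)] For a closed embedding $Y\subset X$ of Noetherian schemes, the
algebra $\cO_Y\otimes\cO_Y$ has a natural decreasing multiplicative
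filtration with quotients $\LSym^j\LL_{Y/X}$. Its $j$-th step has homology
sheaves only in degrees at least $j$.
\end{enumerate}
By (A) and (B), a positive sheaf $\cV$ satisfies
\begin{equation}\label{eq:connective}
 \LSym^j(\cV[n])\in\cA[n+j-1]\qquad(n,j\ge1).
\end{equation}

\begin{lemma}\label{lem:cells}
The complex $\LL$ has an exhaustive increasing filtration with quotients
$\cV_n[n+1]\otimes\cO_Y$ $(n\ge0)$, where the $\cV_n$ are positive.
\end{lemma}

\begin{proof}
We construct derived commutative $\cO_X$-algebras
$\mathcal S_0\to\mathcal S_1\to\dots\to\cO_Y$ such that $\mathcal S_n\in\cA$
and the fibre $\mathcal K_n$ of $\mathcal S_n\to\cO_Y$ lies in $\cA[n]$. We
may start with $\mathcal S_0=\cO_X$, because $\cI\in\cA$.

Choose a countable sum $\cV_n$ of copies of $\cU$ and a map
$\cV_n[n]\to\mathcal K_n$ which is onto on $\Hom(\cU[n],-)$. Attach cells
along it, setting
\[
 \mathcal S_{n+1}=\mathcal S_n\otimes_{\LSym(\cV_n[n])}\cO_X .
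\]
This algebra has an increasing filtration with quotients
$\mathcal S_n\otimes\LSym^j(\cV_n[n+1])$. By \eqref{eq:connective}, the cone
$\mathcal Q$ of $\mathcal S_n\to\mathcal S_{n+1}$ lies in $\cA[n+1]$.

In the triangle $\mathcal K_{n+1}\to\mathcal Q\to\mathcal K_n[1]$, the second
map is onto on $\Hom(\cU[n+1],-)$. So $\mathcal K_{n+1}\in\cA[n+1]$ by
Theorem~\ref{thm:tilting}.

Since $\cU$ is a compact generator, the colimit of the $\mathcal S_n$ is
$\cO_Y$. The relative cotangent complex of the $n$-th step is
$\mathcal S_{n+1}\otimes\cV_n[n+1]$, and the lemma follows by transitivity.
\end{proof}

\begin{proposition}\label{prop:cotangent}
We have $\HH_i(\LL)=0$ for $i\le0$, and $\fm/\fm^2\cong\HH_1(\LL)$. For
$W\subseteq V$, the group $\HH_2(Y^W,\LL_{Y^W})$ is the quotient of
$\Tor_1^Z(\fm/\fp_W,\kk)$ by the classes \eqref{eq:minor} for
$\cF=\cI\otimes\cO_W$ and the classes
\begin{equation}\label{eq:commutator}
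 f\otimes\bar g+g\otimes\bar f\qquad(f,g\in\fm).
\end{equation}
These isomorphisms preserve the grading.
\end{proposition}

\begin{proof}
The sheaf $\cF=\cI\otimes\cO_W$ lies in $\cA$, and $H^0(\cF)=\fm/\fp_W$. The
augmentation ideal $\mathcal C$ of $\cO_Y\otimes\cO_Y\otimes\cO_W$ is
$\cF\otimes\cO_Y[1]$. By (C), it is filtered with quotients
$\LSym^j\LL\otimes\cO_W$ for $j\ge1$.

By Lemma~\ref{lem:cells} and \eqref{eq:connective}, the $j$-th quotient lies
in $\cA[j]$; here we use that $\cO_Y\in\cA$. So its hyperhomology vanishes
below degree $j$. The same holds for the $j$-th step of the filtration, by
the last assertion of (C) and the finite cohomological dimension of $Y$.
Hence $\HH_1(\mathcal C)=\HH_1(\LL\otimes\cO_W)$, and there is an exact
sequence
\[
 \HH_2(\LSym^2\LL\otimes\cO_W)\longrightarrow\HH_2(\mathcal C)
 \longrightarrow\HH_2(\LL\otimes\cO_W)\longrightarrow0 .
\]
Together with Proposition~\ref{prop:minors}, this proves the first two
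assertions.

Apart from $(\bigwedge^2\cV_0)[2]\otimes\cO_Y$, all the quotients of
$\LSym^2\LL$ lie in $\cA[3]$. So the first group in the sequence is a
quotient of $H^0(Y^W,\bigwedge^2\cV_0)$. This space is spanned by products of
two sections. Indeed, the kernel of
$\cV_0\otimes\cV_0\to\bigwedge^2\cV_0$ is positive, and by Lemma~\ref{lem:Y}
the sections of a tensor product of positive sheaves on $Y^W$ are spanned by
products.

Thus the image of the first arrow is spanned by products of two elements of
$\HH_1(\mathcal C)$. These elements come from $\fm/\fm^2=\Tor_1^Z(\kk,\kk)$,
and their products in $\Tor_2^Z(\kk,\kk)$ are the classes
$f\otimes g+g\otimes f$. By Proposition~\ref{prop:minors}, the quotient in
the statement is therefore $\HH_2(\LL\otimes\cO_W)$.

By Tor-independence, $\LL\otimes\cO_W=\LL_{Y^W/\Delta_W}$. Since $\Delta_W$
is smooth, there is a triangle
\begin{equation}\label{eq:triangle}
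 \Omega^1_{\Delta_W}|_{Y^W}\longrightarrow\LL_{Y^W}
 \longrightarrow\LL\otimes\cO_W .
\end{equation}
Its first term is a sheaf, so the other two terms have the same $\HH_2$. All
the comparison maps are natural and hence graded. The bundles $\cV_n$ were
used only to prove vanishing and spanning statements.
\end{proof}

\section{The ring structure}\label{sec:proofs}

Throughout this section $k\ge3$, except in Lemma~\ref{lem:degrees}. Note that
$\nu_{k-1}<\nu_k\le2^k-2$.

\subsection{Degree bounds}

Filter $Y$ by the dimensions of its cells. The cohomology of a complex on $Y$
then has a finite filtration whose quotients are sums of the local cohomology
complexes $R\Gamma_{C_W}$. By \eqref{eq:chart}, these can be computed on
$\Spec(S(W)\otimes OT(W^c))$.

\begin{lemma}\label{lem:degrees}
For $k\ge1$, the group $\HH_2(Y,\LL_Y)$ vanishes in degrees at least $\nu_k$.
For $m\le1$, the group $\HH_m(Y,\LL_Y)$ vanishes in degrees at least
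$\nu_{k-1}$.
\end{lemma}

\begin{proof}
Let $i=k-\dim W$ and $O=OT(W^c)$. Write $R\Gamma_0$ for local cohomology at
the origin of $\Spec O$. Then
\[
 R\Gamma_{C_W}(\LL_Y)
 =S(W)\otimes\bigl((W\otimes R\Gamma_0O)\oplus R\Gamma_0\LL_O\bigr).
\]
The first summand lies in negative degrees, and the second is zero if $i=0$.

Let $i\ge1$. The complex $R\Gamma_0O$ is concentrated in homological degree
$-i$ and in degrees at most $-1$. The complex $\LL_O$ has a minimal graded
free resolution whose generators in homological degree $p$ form the space
$D_{p+1}=H_{p+1}(\LL_{\kk/O})$. So $H_m(R\Gamma_0\LL_O)$ is a subquotient of
$D_{m+i+1}\otimes H^i(R\Gamma_0O)$.

Since $O$ is Koszul, Lemma~\ref{lem:AQ} shows that $D_p$ lies in degrees at
most $\nu_{p-3}$. The assertions follow because $i\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generators}]
Put $\Omega=\Omega^1_X|_Y$, and let $n\ge\nu_{k-1}$. By
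Proposition~\ref{prop:cotangent}, Lemma~\ref{lem:degrees} and the triangle
\eqref{eq:triangle},
\[
 (\fm/\fm^2)_n\cong H^0(Y,\Omega)_n,\qquad H^{>0}(Y,\Omega)_n=0.
\]
It remains to compute the graded Euler characteristic of $\Omega$.

Let $p_W$ be the origin of $C_W$, and let $j=\dim W$. We claim that the fibre
of $\Omega$ at $p_W$ has character $\omega_j(t)$. For $j=0$ the character is
$Nt$, as required.

For $j\ge1$, choose $\rho\in W^\times$ and a hyperplane $H$ not containing
$\rho$. The conormal direction of $\Delta_\rho$ has degree $-1$. The
remaining directions are the cotangent directions of $X_H$ at $p_{W\cap H}$
and the fibre coordinates of Proposition~\ref{prop:projection}(2), taken with
$A=(W\cap H)^\times$. The coordinates with $b\in W$ have degrees
$2^{j-1},\dots,2^j-2$. Each of the $2^{k-j}-1$ other cosets of $W\cap H$ in
$H$ contributes the degrees $2^{j-1}+1,\dots,2^j$. The claim follows by
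induction.

The graded Euler characteristic of the local cohomology of $OT(W^c)$ is its
Hilbert series \eqref{eq:OT}, expanded in powers of $t^{-1}$. So the cell
$C_W$ contributes $\omega_j(t)(1-t^{-1})^{-j}h_{k-j}(t)$. The sum of these
contributions is $E_k(t)$. It is a Laurent polynomial because $Y$ is
projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
The map $f\otimes g\mapsto\tilde f\tilde g$, where tildes denote lifts to
$\mathbb P$, identifies $J/\fn J$ with the quotient of
$\Tor_1^Z(\fm,\kk)=\Tor_2^Z(\kk,\kk)$ by the classes \eqref{eq:commutator}.

A map $\cO(\rho)\to\cI$ is multiplication by an element $g\in\fp_\rho$. The
class \eqref{eq:minor} is then
$f\otimes\Gamma_\rho g+\Gamma_\rho f\otimes g$, which maps to the minor with
columns $f$ and $g$. This class is $Z$-bilinear in $f$ and $g$, so it is
enough to let them run over generators of $\fp_\rho$.

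Now (1) is Proposition~\ref{prop:cotangent} for $W=0$, and (2) follows from
Lemma~\ref{lem:degrees} and the graded Nakayama lemma.

We turn to (3). Each term of $E_k(t)$ is a rational function of degree at
most $2^k-2$. So $Z$ is generated in degrees at most $2^k-2$, by
Theorem~\ref{thm:generators}. Next consider the exact sequence
\[
 \Tor_1^Z(\fm/\fp_\rho,\kk)\xrightarrow{\ \delta\ }\fp_\rho/\fm\fp_\rho
 \longrightarrow\fm/\fm^2,
 \qquad \delta\Bigl(\sum f_i\otimes\bar g_i\Bigr)=\sum f_ig_i .
\]
By Proposition~\ref{prop:cotangent} and Lemma~\ref{lem:degrees} for
$V/\langle\rho\rangle$, the first group is spanned in degrees at least
$\nu_{k-1}$ by the classes \eqref{eq:commutator} and by the classes
\eqref{eq:minor} of maps $\eta\colon\cO(\beta)\to\cI|_{\Delta_\rho}$. The
former are killed by $\delta$. For the latter there are two cases.

If $\beta=\rho$, then $\eta(1)=0$. The class has the form $f\otimes\bar g$
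with $f\in\fp_\rho$, so it is killed by $\delta$.

If $\beta\ne\rho$, choose a hyperplane $H$ containing $\beta$ but not $\rho$.
By Lemma~\ref{lem:push} and Corollary~\ref{cor:vanishing} for $X_H$,
\[
 \Ext^1(\cO(\beta),\cI(-\rho))
 =H^1\bigl(X_H,R\pi_*\cI(-\rho)\otimes\cO(-\beta)\bigr)=0 .
\]
So $\eta$ lifts to $\cI$, the class lifts to $\Tor_1^Z(\fm,\kk)$, and it is
again killed by $\delta$.

Thus $\fp_\rho/\fm\fp_\rho$ embeds in $\fm/\fm^2$ in degrees at least
$\nu_{k-1}$. Hence $\fp_\rho$ is generated in degrees at most $2^k-2$, and
the minors of a minimal system of generators have degree at most
$2(2^k-2)+1$.
\end{proof}

\subsection{The Cohen--Macaulay property}

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
The ring $Z$ is normal by \eqref{eq:valuations}, and it is finitely generated
by Theorem~\ref{thm:relations}. If $a,b,\rho$ are linearly independent, then
$q(a,b)+q(a,b+\rho)$ is a nonzero element of $\fp_\rho$. So
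$x_\rho\in\Frac Z$ for all $\rho$, and $\dim Z=N$.

By Proposition~\ref{prop:minors}, Lemma~\ref{lem:Y} and Nakayama's lemma, the
$Z$-module $H^0(\cO(\lambda))$ is generated by the $x^\mu$ with
$0\le\mu\le\lambda$, for every $\lambda\ge0$. It follows that $O_A$ is
generated by $Z$ and $\cO(T_A)$. So $X$ is a closed subscheme of
$\Spec Z\times T$, and $g\colon X\to\Spec Z$ is projective and birational.

In the coordinates of Lemma~\ref{lem:coordinates} we have
$x_\rho=\epsilon^{-1}$ and $x_{\rho+b}=x_b+\epsilon u_b$. The form
$\bigwedge dx_\beta$ therefore vanishes to order $2^{k-1}-3$ along every
$\Delta_\rho$. Hence the canonical bundle is
\[
 K_X\cong\cO\Bigl((2^{k-1}-3)\sum_\rho[\rho]\Bigr),
\]
which lies in $\cA$ because $k\ge3$. By Corollary~\ref{cor:vanishing},
$Rg_*\cO_X=\cO_{\Spec Z}$, and $R^ig_*K_X=0$ for $i>0$.

By Grothendieck duality, the dualizing complex of $Z$ is $Rg_*K_X[N]$. It is
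concentrated in one homological degree, so $Z$ is Cohen--Macaulay. By
Proposition~\ref{prop:minors}, the canonical module has
$\dim H^0(Y,K_X|_Y)>1$ minimal generators, so $Z$ is not Gorenstein.
Finally, a graded Cohen--Macaulay algebra is free over any homogeneous system
of parameters.
\end{proof}

\subsection{Low ranks}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
The groups of effective classes in dimensions $3,4,5$ have ranks $13,32,77$,
by \cite{CLT}, \cite{LCLS} and \cite{GL} respectively. By
Remark~\ref{rem:span} and the computation of Conner and Floyd, the remaining
classes of positive dimension are spanned by the powers of the seven $q_L$.
Hence $Z_1,\dots,Z_5$ have ranks $0,7,13,39,77$.

The $28$ products $q_Lq_{L'}$ are linearly independent. Indeed, each of them
contains a monomial which occurs in no other: one of the form
$x_a^2x_b^2$ if $L=L'$, and one of the form $x_p^2x_ax_{a'}$ if
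$L\cap L'=\{p\}$, $a\in L\setminus\{p\}$ and $a'\in L'\setminus\{p\}$. So
there are $7,13,11$ generators in dimensions $2,3,4$, and there are no
relations in those dimensions. Since $\nu_2=5$ and
\[
 E_3(t)=-7-7t+4t^2+12t^3+10t^4+4t^5+t^6,
\]
Theorem~\ref{thm:generators} gives the remaining generators.

As $\nu_3=6$, it remains to show that the minors span $J_5$. This space has
rank $7\cdot13+4-77=18$.

The degree-two part of $\fp_\rho$ consists of the sums of an even number of
the four $q_L$ with $\rho\notin L$. An element of its exterior square is a
symmetric function $w_\rho(L,L')$ on pairs of distinct lines missing $\rho$,
with $\sum_{L'}w_\rho(L,L')=0$. These functions, for all $\rho$, form a space
of rank $21$. The associated sum of minors in $Z_2\otimes Z_3$ is zero
exactly when
\[
 \sum_{\rho,L'}w_\rho(L,L')\,x_\rho q_{L'}=0\qquad\text{for every line }L.
\]

Let $L,L',L''$ be the three lines through a point $p$, and let
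$\rho\in L''\setminus\{p\}$ and $\rho'\in L'\setminus\{p\}$. The coefficient
of $x_px_\rho x_{\rho'}$ in this equation gives
$w_\rho(L,L')=w_{\rho'}(L,L'')$. Together with symmetry, this shows that
$w_\rho(L,L')=\theta(L\cap L')$ for a function $\theta$ on $V^\times$. The
condition $\sum_{L'}w_\rho(L,L')=0$ says that $\theta$ is linear. So the
kernel has rank at most $3$, and the minors span a space of rank at least
$18$.
\end{proof}

\begin{example}\label{ex:four}
Let $k=4$, and let $\theta$ be an alternating form of rank $2$ on $V$. For a
line $L$, let $\theta(L)$ be the value of $\theta$ on a basis of its span.
Then
\[
 \sum_{\{L,L'\},\ L\cap L'=\emptyset}\theta(L)\theta(L')\,q_Lq_{L'}=0 .
\]
Indeed, every monomial which occurs comes from a basis of $V$, and its
coefficient is the Pfaffian of $\theta$ in that basis. This is a nontrivial
relation of dimension $4$, whereas every minor has dimension at least $5$.
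The same relation holds for all $k\ge4$, so the low-dimensional relations in
Theorem~\ref{thm:relations} cannot be omitted.
\end{example}

\section{Appendix: degrees in Andr\'e--Quillen homology}

Put $\varphi(p)=\nu_{p-3}$. Thus $\varphi(p)=p$ for $p\le6$, and
$\varphi(p+3)=2\varphi(p)$ for $p\ge3$.

\begin{lemma}\label{lem:AQ}
If $O$ is a Koszul algebra over $\kk$, then $D_p=H_p(\LL_{\kk/O})$ is
concentrated in degrees at most $\varphi(p)$.
\end{lemma}

\begin{proof}
Put $\psi(m)=m$ for $m\le4$, and $\psi(m)=\varphi(m+1)$ for $m\ge5$. For
$p\ge4$, the ratios $\varphi(p+1)/\varphi(p)$ repeat the values
$5/4,6/5,4/3$. Hence $\psi(m)/m$ is nondecreasing, and so $\psi$ is
superadditive. Also, $\varphi(n+2)\ge\frac32\varphi(n)$ for $n\ge3$.

We argue by induction on $p$. By (C), there is a spectral sequence from the
homology of $\bigoplus_j\LSym^j\LL_{\kk/O}$ to $\Tor^O(\kk,\kk)$, whose
differentials raise $j$. The group $\Tor_p^O(\kk,\kk)$ is concentrated in
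degree $p$. So a nonzero homogeneous class of $D_p$ of degree greater than
$p$ must support a differential, with target in
$H_{p-1}(\LSym^j\LL_{\kk/O})$ for some $j\ge2$. Since
$\psi(p-1)\le\varphi(p)$, it suffices to bound the degrees in these groups by
$\psi(p-1)$.

Write $\LL_{\kk/O}=\bigoplus_{n\ge1}D_n[n]$. By (A) and superadditivity, it
is enough to show that $H_m(\LSym^j(D_n[n]))$ lies in degrees at most
$\psi(m)$ for $m<p$ and $j\ge1$. If this group is nonzero, then $n<p$, and by
induction its degrees are at most $j\varphi(n)$.

If $j=1$, then $m=n$ and $\varphi(m)\le\psi(m)$. If $n\le2$, then (B) gives
$m\ge jn=j\varphi(n)$. In the remaining cases (B) gives $m\ge n+2j-2\ge5$, so
\[
 \psi(m)\ge\varphi(n+2j-1)\ge2\,(3/2)^{j-2}\varphi(n)\ge j\varphi(n).
 \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} J.~C. Alexander, The bordism ring of manifolds with involution,
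\emph{Proc. Amer. Math. Soc.} 31 (1972), 536--542.

\bibitem{AB} F. Ardila and A. Boocher, The closure of a linear space in a
product of lines, \emph{J. Algebraic Combin.} 43 (2016), 199--235.

\bibitem{BMS} S. Basu, G. Mukherjee and S. Sarkar, Some computations in
equivariant cobordism in relation to Milnor manifolds, arXiv:1310.6212.

\bibitem{BE} P. Bressler and S. Evens, Schubert calculus in complex
cobordism, \emph{Trans. Amer. Math. Soc.} 331 (1992), 799--813.

\bibitem{CLL} B. Chen, H. Li and Z. L\"u, Homological description of
equivariant geometric bordism, arXiv:2508.11841.

\bibitem{CLT} B. Chen, Z. L\"u and Q. Tan, Equivariant bordism of 2-torus
manifolds and unitary toric manifolds, arXiv:2202.11290.

\bibitem{CF} P.~E. Conner and E.~E. Floyd, \emph{Differentiable Periodic
Maps}, Springer, 1964.

\bibitem{tD} T. tom Dieck, Characteristic numbers of $G$-manifolds. I,
\emph{Invent. Math.} 13 (1971), 213--224.

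\bibitem{GL} Y. Guan and Z. L\"u, Equivariant bordism classification of
five-dimensional $(\Z_2)^3$-manifolds with isolated fixed points,
arXiv:2504.09988.

\bibitem{GLN} Y. Guan and Z. L\"u, work on the fully effective subring, as
reported in the introductions of \cite{CLL} and \cite{LCLS}.

\bibitem{HS} M. Hausmann and S. Schwede, The universal property of bordism of
commuting involutions, arXiv:2406.00404.

\bibitem{HK} J. Holler and I. Kriz, On $RO(G)$-graded equivariant
``ordinary'' cohomology where $G$ is a power of $\Z/2$,
\emph{Algebr. Geom. Topol.} 17 (2017), 741--763.

\bibitem{Il} L. Illusie, \emph{Complexe cotangent et d\'eformations I},
Lecture Notes in Math. 239, Springer, 1971.

\bibitem{Ke} B. Keller, Deriving DG categories,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 27 (1994), 63--102.

\bibitem{KS} C. Kosniowski and R.~E. Stong, $(\Z_2)^k$-actions and
characteristic numbers, \emph{Indiana Univ. Math. J.} 28 (1979), 725--743.

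\bibitem{LCLS} H. Li, B. Chen, Z. L\"u and Q. Shen, Representation
characterization of equivariant geometric bordism, arXiv:2501.06565.

\bibitem{Lu} J. Lurie, \emph{Spectral Algebraic Geometry}, book manuscript,
2018.

\bibitem{MS} G. Mukherjee and P. Sankaran, Elementary abelian 2-group actions
on flag manifolds and applications, \emph{Proc. Amer. Math. Soc.} 126 (1998),
595--606.

\bibitem{PS} N. Proudfoot and D. Speyer, A broken circuit ring,
\emph{Beitr\"age Algebra Geom.} 47 (2006), 161--166.

\bibitem{Qu} D. Quillen, On the (co-)homology of commutative rings,
\emph{Proc. Sympos. Pure Math.} 17 (1970), 65--87.

\bibitem{Si} D. Sinha, Transversality obstructions and equivariant bordism
for $G=\Z/2$, arXiv:math/9910025.

\bibitem{St} R.~E. Stong, Equivariant bordism and $(\Z_2)^k$ actions,
\emph{Duke Math. J.} 37 (1970), 779--785.

\bibitem{VdB} M. Van den Bergh, Three-dimensional flops and noncommutative
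rings, \emph{Duke Math. J.} 122 (2004), 423--455.

\end{thebibliography}

\end{document}
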